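\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\rk}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\op}{\mathrm{op}}

\title[Automorphisms of division rings of quantum tori]{Automorphisms of the division rings of quantum tori via a holonomic bimodule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
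We attach a holonomic bimodule to every endomorphism of the division ring of a quantum torus. Using it, we prove that for generic parameters and at least three variables, every endomorphism is a monomial automorphism followed by an inner one. We also find exactly which parameters have this property.
\end{abstract}

\maketitle

\section{Introduction}

Quantum tori were studied by McConnell and Pettit in \cite{MP} as multiplicative analogues of the Weyl algebras. Their division rings of fractions play the role of rational function fields in noncommutative algebra. They arise from many quantized algebras \cite{AD1}, from quantum cluster algebras \cite{BZ}, and from group algebras of nilpotent groups of class two.

A basic question about these division rings is to find their symmetries. The following problem goes back to the work of Artamonov and Cohn \cite{AC} and of Artamonov \cite{Ar}. Throughout, {\em $k$ is an arbitrary field, and homomorphisms are $k$-linear unless we say otherwise.}

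\begin{Problem}\label{prob}
Let $A$ be the algebra generated by $x_1^{\pm1},\dots,x_n^{\pm1}$ with relations $x_ix_j=q_{ij}x_jx_i$, and let $D=\Frac A$. Assume that $n\geq3$ and that the $q_{ij}\in k^*$ with $i<j$ are multiplicatively independent.

(a) Is $\Aut D$ generated by the inner automorphisms, the rescalings $x_i\mapsto c_ix_i$, and the inversion $x_i\mapsto x_i^{-1}$?

(b) Is every endomorphism of $D$ an automorphism?
\end{Problem}

The closest earlier results are the following.

(1) Automorphisms of $D$ were studied in \cite{AD2,AC} for $n=2$, and in \cite{Ar} in the situation of Problem \ref{prob}. These works pass to a completion of $D$. Their descriptions allow conjugation by a formal series, which is not known to belong to $D$.

(2) For $n=2$ the answer to (a) is negative, because of the elementary automorphisms $x_1\mapsto x_1$, $x_2\mapsto f(x_1)x_2$. Fryer \cite{Fr} showed that the answer to (b) is negative too.

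(3) The analogue of (b) for a simple quantum torus $A$ itself was treated by Richard \cite{Ri}. There all units are monomials, so the difficulty in (1) does not occur.

In this paper we answer both parts of Problem \ref{prob} affirmatively. To our knowledge, (a) was open for every $n\geq 3$. Our result holds under a much weaker assumption than genericity, and this assumption is sharp. Call $a\in\Z^n\setminus\{0\}$ a {\bf wall} if the scalars $x^ax^b(x^bx^a)^{-1}$, $b\in\Z^n$, form a group of rank at most one. We prove:

\smallskip
{\em For $n\geq 2$, every endomorphism of $D$ is an automorphism of $A$ followed by an inner automorphism of $D$ if and only if there is no wall.}
\smallskip

The point is to produce the conjugating element inside $D$, and we do not obtain it by summing a series. An endomorphism $\varphi$ makes $D$ a module over $A\otimes A^{\op}$, which is a quantum torus of rank $2n$. We show that this module always contains a nonzero {\bf holonomic bimodule}. When there is no wall, the elements of this bimodule have a common denominator. The conjugating element is then an eigenvector in a finite-dimensional space.

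The paper has three more sections. Section 2 fixes notation. In Section 3 we construct the holonomic bimodule and prove two lemmas on modules over quantum tori. In Section 4 we bound the denominators and answer Problem \ref{prob}.

\section{Preliminaries}

\begin{Definition}
Let $L$ be a free abelian group of finite rank, and let $q:L\times L\to k^*$ be a bicharacter with $q(a,a)=1$ for all $a$. The {\bf quantum torus} $A=k_q[L]$ is the algebra with basis $\{x^a\}_{a\in L}$ such that
$$x^0=1,\qquad x^ax^b\in k^*x^{a+b},\qquad x^ax^b=q(a,b)\,x^bx^a .$$
Its {\bf rank} is the rank of $L$. An {\bf isometry} $g:(L',q')\to(L,q)$ is a group homomorphism with $q(ga,gb)=q'(a,b)$. We write $O(L,q)$ for the group of bijective isometries of $(L,q)$.
\end{Definition}

The algebra $A$ is a noetherian domain, and we put $D=\Frac A$. The units of $A$ are the elements $cx^a$ with $c\in k^*$. Hence the automorphisms of $A$ are the {\bf monomial} maps $x^a\mapsto c_ax^{ga}$, and there is an exact sequence
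\begin{equation}\label{autA}
1\longrightarrow\Hom(L,k^*)\longrightarrow\Aut A\longrightarrow O(L,q)\longrightarrow1 .
\end{equation}

For a subgroup $H\subset L$, let $A_H$ be the span of the $x^a$ with $a\in H$, and let $D_H=\Frac A_H$. We use the following standard facts; see \cite{MP,MR,Pa} for (i) and \cite{Co} for (ii).

\begin{Proposition}\label{standard}
(i) The set $A_H\setminus\{0\}$ is a left and right Ore set in $A$. Denote the localization by $A(H)$. If $H$ is a direct summand of $L$, then $A(H)$ is an iterated skew Laurent extension of $D_H$, and its global dimension is at most $\rk L-\rk H$.

(ii) Fix a total order on the group $L$. The series $\sum c_ax^a$ with well-ordered support form a division ring containing $D$, the Mal'cev--Neumann ring. The elements of $D_H$ have support in $H$.
\end{Proposition}

For $\chi\in\Hom(L,\R)$, put $v_\chi(\sum c_ax^a)=\min\{\chi(a):c_a\neq0\}$. This extends to a valuation $v_\chi:D^*\to\R$, and we put $v_\chi(0)=+\infty$. For fixed $f\in D^*$, the function $\chi\mapsto v_\chi(f)$ is continuous.

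If $\chi$ is injective, every $f\in D^*$ has a unique {\bf leading term} $cx^a$, defined by $v_\chi(f-cx^a)>v_\chi(f)$. The leading term of a product is the product of the leading terms.

\begin{Definition}
A {\bf wall} of $(L,q)$ is a nonzero $a\in L$ such that the group $q(a,L)\subset k^*$ has torsion-free rank at most one. We call $(L,q)$, or $A$, {\bf wall-free} if it has no wall.
\end{Definition}

\begin{Remark}\label{wallrem}
Let $n=\rk L$.

(i) If $a\neq0$ and $q(a,\cdot)$ takes only roots of unity as values on a subgroup of rank at least $n-1$, then $a$ is a wall.

(ii) A subgroup of finite index in $L$ is wall-free if and only if $L$ is.
\end{Remark}

\begin{Example}\label{ex}
(i) In the situation of Problem \ref{prob}, $q$ is injective on $\bigwedge^2L$. Thus $q(a,L)$ has rank $n-1\geq2$ for $a\neq0$, and $A$ is wall-free.

An element $g\in O(L,q)$ acts trivially on $\bigwedge^2L$. It preserves every coordinate plane, hence every coordinate line. So $g$ is diagonal, with $g_{ii}g_{jj}=1$ for $i\neq j$. Since $n\geq3$, we get $O(L,q)=\{\pm1\}$.

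(ii) Two parameters can suffice. Let $\mathcal O$ be the ring of integers of a quadratic number field, and let $\iota:(\mathcal O,+)\to k^*$ be an injective homomorphism. Put $L=\mathcal O^2$ and $q(a,b)=\iota(\det(a,b))$. For $a\neq0$, the group $q(a,L)$ is the image of a nonzero ideal, so it has rank two. Hence $A$ is wall-free. Here $O(L,q)$ contains the infinite group $\mathrm{SL}_2(\mathcal O)$.
\end{Example}

\section{The holonomic bimodule and related results}

In this section $A'=k_{q'}[L']$ and $A=k_q[L]$ are quantum tori of the same rank $n$, with arbitrary parameters. We fix a homomorphism
$$\varphi:A'\longrightarrow D=\Frac A,\qquad \xi^a:=\varphi(x^a)\quad(a\in L').$$

\subsection{The holonomic bimodule}

Let $B=A'\otimes_kA^{\op}$. It is the quantum torus on $L'\oplus L$ with bicharacter
\begin{equation}\label{Q}
Q\big((a,b),(a',b')\big)=q'(a,a')\,q(b,b')^{-1}.
\end{equation}
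We regard $L'$ and $L$ as subgroups of $L'\oplus L$. The division ring $D$ is a left $B$-module and a right $B$-module, by the formulas
$$(y\otimes u)\cdot f=\varphi(y)fu,\qquad f\cdot(y\otimes u)=uf\varphi(y).$$

\begin{Definition}
A left $B$-module is {\bf holonomic} if it is finitely generated and is a torsion $B_H$-module for every subgroup $H\subset L'\oplus L$ of rank $n+1$.
\end{Definition}

As in the theory of differential operators \cite{Bj}, we obtain such a module as an Ext group.

\begin{Lemma}\label{ext}
If $N$ is a finitely generated right $B$-module, then $E=\Ext^n_B(N,B)$ is a holonomic left $B$-module.
\end{Lemma}

\begin{proof}
Since $B$ is noetherian, $N$ has a resolution by finitely generated free modules, and $E$ is finitely generated. Ore localization is flat, so for every subgroup $H$ we have
\begin{equation}\label{loc}
B(H)\otimes_BE\;\cong\;\Ext^n_{B(H)}\big(N\otimes_BB(H),\,B(H)\big).
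\end{equation}
Suppose that $H$ is a direct summand of rank $n+1$. Then $B(H)$ has global dimension at most $n-1$, and the right side of (\ref{loc}) vanishes. Thus $E$ is $B_H$-torsion.

Any other $H$ of rank $n+1$ has finite index in a direct summand $\bar H$. Let $0\neq b\in B_{\bar H}$. Since $B_{\bar H}$ has finite rank over $B_H$, there is a nontrivial relation $\sum_jb_jb^j=0$ with $b_j\in B_H$. After cancelling a power of $b$ we may assume $b_0\neq0$, and then $b_0\in B_{\bar H}\,b$. So $B_{\bar H}$-torsion implies $B_H$-torsion.
\end{proof}

\begin{Theorem}\label{hol}
The left $B$-module $D$ contains a nonzero holonomic submodule.
\end{Theorem}

\begin{proof}
Let $N=A\,\varphi(A')$ be the right $B$-submodule of $D$ generated by $1$, and let $E=\Ext^n_B(N,B)$. Put $\hat B=B(L)=A'\otimes D^{\op}$. Since $A\subset N\subset D$, we have $N\otimes_B\hat B=D$. We compute the right side of (\ref{loc}) for $H=L$.

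For $a\in L'$, put $\theta_a=x^a\otimes(\xi^a)^{-1}\in\hat B$. Then
$$\theta_a\theta_b=x^ax^b\otimes\varphi(x^ax^b)^{-1}=\theta_{a+b}.$$
So the $\theta_a$ span a commutative Laurent polynomial ring $C$ in $n$ variables. Moreover
$$\hat B=\bigoplus_a\theta_aD^{\op}=\bigoplus_aD^{\op}\theta_a .$$
Hence multiplication gives linear bijections $C\otimes D^{\op}\to\hat B$ and $D^{\op}\otimes C\to\hat B$. In particular, $\hat B$ is free over $C$ on both sides.

Choose a basis $a_1,\dots,a_n$ of $L'$, and let $J\subset C$ be the ideal generated by the $\theta_{a_i}-1$. The element $1\in D$ is fixed by every $\theta_a$, for both module structures. The two bijections above therefore give
$$\hat B/J\hat B\cong D\ \text{ as right modules},\qquad \hat B/\hat BJ\cong D\ \text{ as left modules}.$$

The Koszul complex of the elements $\theta_{a_i}-1$ resolves $C/J$. Tensoring it with $\hat B$ gives a free resolution of the right module $D$, of length $n$. The top cohomology of the dual complex is $\hat B/\hat BJ$. Thus (\ref{loc}) yields an isomorphism of left modules
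$$\hat B\otimes_BE\cong\hat B/\hat BJ\cong D .$$
The image of $E$ in $D$ generates $D$ over $\hat B$, so it is nonzero. It is holonomic by Lemma \ref{ext}.
\end{proof}

\subsection{Two lemmas on modules over quantum tori}

The first lemma is the compactness argument of Bieri and Strebel \cite{BS}, in the form that we need.

\begin{Lemma}\label{bs}
Let $R$ be a subring of $D$, and let $\Lambda\subset D$ be a finitely generated right $R$-module. Assume that
$$\Lambda\subset\sum_{\chi(a)>0}\xi^a\Lambda\qquad\text{for every nonzero }\chi\in\Hom(L',\R).$$
Then $\sum_{a\in L'}\xi^a\Lambda$ is a finitely generated right $R$-module.
\end{Lemma}

\begin{proof}
Identify $L'$ with $\Z^n$, with the standard inner product. For each $\chi$ of length one, there is a finite set $X\subset L'$ with $\Lambda\subset\sum_{b\in X}\xi^b\Lambda$ and $\chi>0$ on $X$. The last condition is open in $\chi$. By compactness of the sphere, there are finitely many such sets $X_j$ and some $\varepsilon>0$ such that each $\chi$ of length one is at least $\varepsilon$ on some $X_j$. Let $\rho$ bound the lengths of the elements of all the $X_j$.

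Let $|a|>\rho^2/(2\varepsilon)$, and choose $X_j$ for $\chi=-\langle a,\cdot\rangle/|a|$. For $b\in X_j$ we have
$$|a+b|^2\leq|a|^2-2\varepsilon|a|+\rho^2<|a|^2 .$$
Also $\xi^a\Lambda\subset\sum_{b\in X_j}\xi^{a+b}\Lambda$. By induction on the integer $|a|^2$, the whole sum is spanned by the $\xi^a\Lambda$ with $|a|\leq\rho^2/(2\varepsilon)$.
\end{proof}

The second lemma is a version of results of Brookes and Groves \cite{Br,BG}, which relate small modules to commutative subtori. We give a direct proof by a Perron--Frobenius argument.

\begin{Lemma}\label{iso}
Let $T=k_Q[\Gamma]$ be a quantum torus, let $\Gamma_0$ be a direct summand of $\Gamma$, and put $\Delta=\Frac T_{\Gamma_0}$. Suppose that $V$ is a nonzero left $T(\Gamma_0)$-module of finite dimension over $\Delta$. Then there is a subgroup $H\subset\Gamma$ such that
$$H\cap\Gamma_0=0,\qquad\rk H=\rk\Gamma-\rk\Gamma_0,$$
and all values of $Q$ on $H\times H$ are roots of unity.
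\end{Lemma}

\begin{proof}
Choose an injective homomorphism $\psi:\Gamma_0\to\R$, and put $|d|=e^{-v_\psi(d)}$ for $d\in\Delta$. This absolute value is trivial on $k^*$, has residue field $k$, and is preserved by conjugation by each $x^\gamma$.

A {\em seminorm} is a function $p:V\to\R_{\geq0}$ with $p(dv)=|d|\,p(v)$ and $p(v+w)\leq\max(p(v),p(w))$. Fix a basis $e_1,\dots,e_r$ of $V$. Let $p_0(\sum d_ie_i)=\max|d_i|$, and put $\|p\|=\max_ip(e_i)$. Then $p\leq\|p\|\,p_0$.

The group $\Gamma$ acts on seminorms by $(S_\gamma p)(v)=p(x^\gamma v)$. This action commutes with scalar multiples, pointwise suprema and pointwise limits.

{\em Step 1. There is a nonzero seminorm $p$ such that every $S_\gamma p$ is a positive multiple of $p$.}

We treat the elements of a basis of $\Gamma$ one at a time. Suppose that $p\neq0$ is an eigenvector for the earlier ones, and let $S=S_\gamma$ for the next one. There is a constant $c$ with $\|S^{\pm1}p'\|\leq c\|p'\|$ for all seminorms $p'$. Hence $\rho=\limsup_{j\to\infty}\|S^jp\|^{1/j}$ is positive and finite.

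Given $\varepsilon>0$, choose $m$ such that
$$e^{-\varepsilon m/2}\leq\varepsilon\qquad\text{and}\qquad\rho^{-m}\|S^mp\|\geq e^{-\varepsilon m/2}.$$
Put
$$p_\varepsilon=\sup_{j\geq0}\ \rho^{-j}e^{-\varepsilon|j-m|}\,S^jp .$$
The supremum is finite by the definition of $\rho$, so $p_\varepsilon$ is a seminorm. It satisfies the same eigenvector equations as $p$ for the earlier basis elements.

The term $j=m$ shows that $\|p_\varepsilon\|\geq e^{-\varepsilon m/2}$. Thus the term $j=0$ is at most $\varepsilon\|p_\varepsilon\|\,p$. Shifting $j$ by one, we obtain
$$\rho^{-1}Sp_\varepsilon\leq e^\varepsilon p_\varepsilon,\qquad p_\varepsilon\leq\max\big(e^\varepsilon\rho^{-1}Sp_\varepsilon,\ \varepsilon\|p_\varepsilon\|\,p\big).$$
The functions $p_\varepsilon/\|p_\varepsilon\|$ lie in the compact space $\prod_{v\in V}[0,p_0(v)]$. Let $p_*$ be a cluster point as $\varepsilon\to0$. It is a seminorm with $\|p_*\|=1$ and $Sp_*=\rho p_*$, and it still satisfies the earlier equations. This proves Step 1.

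{\em Step 2.} For $p$ as in Step 1, write $S_\gamma p=e^{-\tilde\psi(\gamma)}p$. Then $\tilde\psi:\Gamma\to\R$ is a homomorphism extending $\psi$. Put $H=\ker\tilde\psi$, so that $H\cap\Gamma_0=0$.

Vectors whose seminorms are nonzero and lie in distinct cosets of $|\Delta^*|$ are linearly independent over $\Delta$. So $\psi(\Gamma_0)$ has index at most $r$ in $\tilde\psi(\Gamma)$. This gives $\rk H=\rk\Gamma-\rk\Gamma_0$.

Let $s>0$ be a value of $p$. Then
$$W=\{v:p(v)\leq s\}\,/\,\{v:p(v)<s\}$$
is a nonzero $T_H$-module. Vectors with $k$-independent images in $W$ are independent over $\Delta$. Indeed, scale a relation so that its largest coefficient has absolute value one, and pass to the residue field $k$. Hence $\dim_kW\leq r$. Taking determinants in $x^\gamma x^{\gamma'}=Q(\gamma,\gamma')x^{\gamma'}x^\gamma$ gives $Q(\gamma,\gamma')^{\dim W}=1$ for $\gamma,\gamma'\in H$.
\end{proof}

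\section{Answer to Problem \ref{prob}}

\subsection{Homomorphisms from a wall-free quantum torus}

We keep the notation of Section 3, and {\em we now assume that $A'$ is wall-free}. We first determine the valuations of the $\xi^a$. The comparison of leading terms used here is standard; compare \cite{AD1,Ar}.

\begin{Lemma}\label{linear}
The torus $A$ is wall-free, and there is an injective isometry $g:L'\to L$ such that
$$v_\chi(\xi^a)=\chi(ga)\qquad\text{for all }a\in L'\text{ and }\chi\in\Hom(L,\R).$$
\end{Lemma}

\begin{proof}
Choose a basis $a_i$ of $L'$, and write $\xi^{a_i}=u_i^{-1}w_i$ with $u_i,w_i\in A$. Consider the hyperplanes $\chi(b)=\chi(b')$, where $b\neq b'$ lie in the support of one of the $u_i$ or $w_i$. They cut $\Hom(L,\R)$ into finitely many chambers. For each chamber there is a homomorphism $g:L'\to L$ with $v_\chi(\xi^a)=\chi(ga)$ on the closure of the chamber.

Take an injective $\chi$ in the chamber, and compare leading terms in $\xi^a\xi^b=q'(a,b)\xi^b\xi^a$. This gives
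$$q(ga,gb)=q'(a,b).$$
A nonzero element of $\ker g$ would be a wall, so $g$ is injective. Its image has finite index, so $A$ is wall-free by Remark \ref{wallrem}(ii).

Let $g$ and $g'$ belong to two chambers with a common facet. This facet spans a hyperplane $\chi(e)=0$, with $e\in L$ primitive. Then $g'a=ga+m(a)e$ for a homomorphism $m:L'\to\Z$. Suppose that $m(b)\neq0$ for some $b$. For $a\in\ker m$ we have
$$q(ga,gb)=q'(a,b)=q(g'a,g'b)=q(ga,gb)\,q(ga,e)^{m(b)} .$$
Thus $q(\cdot,e)$ takes only roots of unity as values on $g(\ker m)$, which has rank $n-1$. So $e$ is a wall, a contradiction. Hence $g=g'$. Any two chambers are joined by a chain of adjacent ones, and the lemma follows.
\end{proof}

The next proposition is the key step.

\begin{Proposition}\label{bounded}
Let $M$ be a holonomic left $B$-submodule of $D$. Then $uM\subset A$ for some nonzero $u\in A$.
\end{Proposition}

\begin{proof}
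Let $L_0\subset L$ be a direct summand of rank $n-1$, and put $R=A(L_0)$. Let $\tilde M=MR\subset D$. This is the localization of $M$ at $B_{L_0}\setminus\{0\}$. Therefore:
\begin{equation}\label{tors}
\tilde M\text{ is $B_H$-torsion for every subgroup $H\supset L_0$ of rank at least $n+1$.}
\end{equation}
We claim that $\tilde M$ is a finitely generated right $R$-module. Suppose that it is not.

{\em Step 1. A graded piece of $\tilde M$.} Let $\Lambda$ be the right $R$-module generated by a finite set of $B$-generators of $M$. Then $\tilde M=\sum_a\xi^a\Lambda$. For $\chi\in\Hom(L',\R)$ and $c\in\R$, put
$$F_{\geq c}=\sum_{\chi(a)\geq c}\xi^a\Lambda,\qquad F_{>c}=\sum_{\chi(a)>c}\xi^a\Lambda .$$
By Lemma \ref{bs}, we can choose $\chi\neq0$ such that $V=F_{\geq0}/F_{>0}$ is nonzero.

Put $\Gamma=\ker\chi\oplus L$. Then $V$ is a left module over $B_\Gamma(L_0)$. It is generated by the image of $\Lambda$, so it is finitely generated. In particular, $V$ is a vector space over $\Delta=\Frac B_{L_0}$.

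{\em Step 2. The group $\ker\chi$ has rank $n-1$, and $\dim_\Delta V<\infty$.} Write $L'=P\oplus\ker\chi$, so that $P\neq0$ and $\chi$ is injective on $P$. Let $L_0\subset H_0\subset\Gamma$. Suppose that the image of $f\in F_{\geq0}$ in $V$ is not $B_{H_0}$-torsion.

A nonzero element of $B_{P\oplus H_0}$ has the form $\sum_{a\in P}x^ab_a$ with $b_a\in B_{H_0}$. Among the $a$ with $b_a\neq0$, let $a_0$ be the one with the least value $c=\chi(a)$. Then $x^{a_0}b_{a_0}\cdot f\notin F_{>c}$, while all the other terms $x^ab_a\cdot f$ lie in $F_{>c}$. So $f$ is not $B_{P\oplus H_0}$-torsion, and (\ref{tors}) gives
\begin{equation}\label{rank}
\rk P+\rk H_0\leq n .
\end{equation}

No nonzero element of $V$ is $B_{L_0}$-torsion. Taking $H_0=L_0$ in (\ref{rank}), we get $\rk P=1$.

Now let $\gamma_1,\dots,\gamma_s$ be a basis of a complement of $L_0$ in $\Gamma$. By (\ref{rank}), $V$ is torsion over each $B_{L_0\oplus\Z\gamma_j}$. Hence, if $U\subset V$ is a finite-dimensional $\Delta$-subspace, so is $\sum_{i\in\Z}x^{i\gamma_j}U$. Apply this for $j=1,\dots,s$ in turn, starting from the span of a finite set of generators of $V$. We obtain $\dim_\Delta V<\infty$.

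{\em Step 3. A wall.} Apply Lemma \ref{iso} to $V$, with $\Gamma_0=L_0$. Since $\Gamma$ has rank $2n-1$, we get a subgroup $H\subset\ker\chi\oplus L$ of rank $n$ with $H\cap L_0=0$, on which $Q$ takes only roots of unity as values.

As $\ker\chi$ has rank $n-1$, the group $H\cap L$ is nonzero. As it meets $L_0$ trivially, it has rank one. Therefore the projection of $H$ to $L'$ has rank $n-1$.

Suppose that $0\neq a\in H\cap L'$. By (\ref{Q}), $q'(a,\cdot)$ takes only roots of unity as values on this projection. Then $a$ is a wall of $A'$, which is impossible. So $H\cap L'=0$, and the projection of $H$ to $L$ has rank $n$. By (\ref{Q}) again, any nonzero $b\in H\cap L$ is a wall of $A$. This contradicts Lemma \ref{linear}, and the claim is proved.

{\em Step 4. The common denominator.} Fix a basis of $L$, and let $L_i$ be the subgroup where the $i$-th coordinate vanishes. By the claim, each $M\,A(L_i)$ is a finitely generated right $A(L_i)$-module. Choose a nonzero $u\in A$ which is a common left denominator for the generators of all these modules. Then $uM\subset\bigcap_iA(L_i)$.

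Expand the elements of $D$ as in Proposition \ref{standard}(ii). The $i$-th coordinate is bounded on the support of any element of $A(L_i)$. So an element of $\bigcap_iA(L_i)$ has finite support, and it lies in $A$.
\end{proof}

\begin{Theorem}\label{main}
Let $A'$ and $A$ be quantum tori of the same rank, with $A'$ wall-free. For every homomorphism $\varphi:A'\to\Frac A$, there are $z\in(\Frac A)^*$, an injective isometry $g:L'\to L$, and scalars $c_a\in k^*$ such that
$$\varphi(x^a)=c_a\,z\,x^{ga}z^{-1}\qquad\text{for all }a\in L'.$$
\end{Theorem}

\begin{proof}
Take $g$ as in Lemma \ref{linear}, $M$ as in Theorem \ref{hol}, and $u$ as in Proposition \ref{bounded}. Fix a nonzero $f_0\in M$, and put
$$M_0=\{f\in M:\ v_\chi(f)\geq v_\chi(f_0)\text{ for all }\chi\in\Hom(L,\R)\}.$$
This is a nonzero $k$-vector space. For $f\in M_0$, the support of $uf\in A$ lies in the convex hull of the support of $uf_0$. Hence $M_0$ is finite-dimensional.

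The operator $\Theta_a(f)=\xi^af\,(x^{ga})^{-1}$ preserves $M$. By Lemma \ref{linear} it preserves every $v_\chi$, so it preserves $M_0$.

Fix an injective $\chi$. The valuation $v_\chi$ takes finitely many values on $M_0\setminus\{0\}$. Choose a nonzero $z\in M_0$ with $v_\chi(z)$ maximal. Since $v_\chi(\Theta_az)=v_\chi(z)$, the elements $\Theta_az$ and $c_az$ have the same leading term for some $c_a\in k^*$. Their difference lies in $M_0$ and has larger valuation, so it is zero. Thus $\xi^az=c_az\,x^{ga}$.
\end{proof}

\subsection{Automorphisms and endomorphisms}

We need one fact about lattices; compare \cite{Ri}.

\begin{Lemma}\label{unimod}
If $(L,q)$ is wall-free, every injective isometry $g:L\to L$ is bijective.
\end{Lemma}

\begin{proof}
For each homomorphism $\ell:k^*\to\mathbb Q$, the map $\omega=\ell\circ q$ is an alternating form preserved by $g$. These forms have no common kernel in $L\otimes\mathbb Q$, since a nonzero lattice vector in it would be a wall. Hence they have no common kernel in $L\otimes\mathbb C$.

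Let $gw=\alpha w$ with $0\neq w\in L\otimes\mathbb C$. Choose $\omega$ with $\omega(w,\cdot)\neq0$. Then $\omega(w,g\,\cdot)=\alpha^{-1}\omega(w,\cdot)$, so $\alpha^{-1}$ is also an eigenvalue of $g$. Thus every eigenvalue of $g$ is an algebraic unit, and $\det g=\pm1$.
\end{proof}

\begin{Theorem}\label{answer}
Let $A=k_q[L]$ be a quantum torus of rank $n\geq2$, and let $D=\Frac A$. The following are equivalent.

(a) $A$ is wall-free.

(b) Every endomorphism of $D$ is an automorphism of $A$ followed by an inner automorphism of $D$.

(c) Every automorphism of $D$ has this form.

\noindent When these conditions hold, there is an exact sequence
$$1\longrightarrow\Hom(L,k^*)/\{q(b,\cdot):b\in L\}\longrightarrow\Out D\longrightarrow O(L,q)\longrightarrow1 .$$
\end{Theorem}

\begin{proof}
(a)$\Rightarrow$(b): Apply Theorem \ref{main} to the restriction of an endomorphism $\varphi$ to $A$. By Lemma \ref{unimod}, $g$ is bijective. So $f\mapsto z^{-1}\varphi(f)z$ restricts to an automorphism of $A$.

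(b)$\Rightarrow$(c) is clear.

(c)$\Rightarrow$(a): Let $a$ be a wall. After replacing $a$ by a multiple, we may assume that $q(a,L)$ is trivial or infinite cyclic. Then we can write $L=L_0\oplus\Z e$, with $a\in L_0$ and $q(a,L_0)=1$. The element $1+x^a$ is central in $D_{L_0}$, and $A(L_0)$ is a skew Laurent ring over $D_{L_0}$ in the variable $x^e$. Hence there is an automorphism $\mu$ of $D$ which fixes $D_{L_0}$ and sends $x^e$ to $(1+x^a)x^e$. The function
$$\chi\longmapsto v_\chi(\mu(x^e))=\chi(e)+\min(0,\chi(a))$$
is not linear. For a monomial automorphism followed by an inner one, the corresponding function is linear. So (c) fails.

Under (c), the map $\Aut A\to\Out D$ is surjective. Suppose that an automorphism of $A$ agrees with conjugation by $z\in D^*$. Let $cx^b$ be the leading term of $z$ for some injective $\chi$. Comparing leading terms shows that the automorphism is $x^a\mapsto q(b,a)x^a$. Conversely, this map is conjugation by $x^b$. The exact sequence now follows from (\ref{autA}).
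\end{proof}

By Example \ref{ex}(i), we obtain the answer to Problem \ref{prob}.

\begin{Corollary}
In the situation of Problem \ref{prob}, every endomorphism of $D$ is an automorphism, and it has the form
$$x_i\longmapsto c_i\,z\,x_i^{\epsilon}z^{-1}\qquad(i=1,\dots,n),$$
with $z\in D^*$, $c_i\in k^*$ and $\epsilon\in\{\pm1\}$.
\end{Corollary}

Linearity over $k$ is not essential for automorphisms.

\begin{Corollary}
Let $A$ be wall-free, and let $\varphi$ be any ring automorphism of $D$. Then $\varphi(A)=zAz^{-1}$ for some $z\in D^*$.
\end{Corollary}

\begin{proof}
Fix an injective $\chi$. If $f\neq0$ is central in $D$, with leading term $cx^a$, then $q(a,L)=1$, so $a=0$. The element $f-c$ is central and has positive valuation, so it is zero. Thus the centre of $D$ is $k$, and $\varphi(k)=k$.

It follows that $\varphi(A)$ is a quantum torus over $k$ with bicharacter $\varphi\circ q$, and it is wall-free. Theorem \ref{main}, applied to its inclusion in $D$, gives $\varphi(A)=zA_Hz^{-1}$ for a subgroup $H\subset L$. Then $D_H=D$, and so $H=L$ by Proposition \ref{standard}(ii).
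\end{proof}

\begin{Remark}
A quantum torus of rank two always has walls. In that case Artamonov and Cohn \cite{AC} expect $\Aut D$ to be generated by the elementary and the inner automorphisms, and we do not prove this. Theorem \ref{hol} holds there as well. What fails is Proposition \ref{bounded}: the holonomic bimodule need not have a common denominator.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AD1} J. Alev and F. Dumas, Sur le corps des fractions de certaines alg\`ebres quantiques, J. Algebra 170 (1994), 229--265.

\bibitem{AD2} J. Alev and F. Dumas, Automorphismes de certains compl\'et\'es du corps de Weyl quantique, Collect. Math. 46 (1995), 1--9.

\bibitem{Ar} V. A. Artamonov, Automorphisms of the skew field of rational quantum functions, Sb. Math. 191 (2000), 1749--1771.

\bibitem{AC} V. A. Artamonov and P. M. Cohn, The skew field of rational functions on the quantum plane, J. Math. Sci. 93 (1999), 824--829.

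\bibitem{BZ} A. Berenstein and A. Zelevinsky, Quantum cluster algebras, Adv. Math. 195 (2005), 405--455.

\bibitem{BS} R. Bieri and R. Strebel, Valuations and finitely presented metabelian groups, Proc. London Math. Soc. 41 (1980), 439--464.

\bibitem{Bj} J.-E. Bj\"ork, Rings of Differential Operators, North-Holland, 1979.

\bibitem{Br} C. J. B. Brookes, Crossed products and finitely presented groups, J. Group Theory 3 (2000), 433--444.

\bibitem{BG} C. J. B. Brookes and J. R. J. Groves, Modules over crossed products of a division ring by an abelian group I, J. Algebra 229 (2000), 25--54.

\bibitem{Co} P. M. Cohn, Skew Fields: Theory of General Division Rings, Cambridge University Press, 1995.

\bibitem{Fr} S. Fryer, The $q$-division ring and its fixed rings, J. Algebra 402 (2014), 358--378.

\bibitem{MP} J. C. McConnell and J. J. Pettit, Crossed products and multiplicative analogues of Weyl algebras, J. London Math. Soc. 38 (1988), 47--55.

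\bibitem{MR} J. C. McConnell and J. C. Robson, Noncommutative Noetherian Rings, revised edition, American Mathematical Society, 2001.

\bibitem{Pa} D. S. Passman, Infinite Crossed Products, Academic Press, 1989.

\bibitem{Ri} L. Richard, Sur les endomorphismes des tores quantiques, Comm. Algebra 30 (2002), 5283--5306.\end{thebibliography}

\end{document}
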